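\documentclass[11pt]{article}
\title{Lipschitz 1-connectedness from a group of paths.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Kill}{Kill}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\image}{image}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfi}{\mathfrak{i}}
\newcommand{\mfj}{\mathfrak{j}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\seg}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
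\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Cohen proved that the solvable Lie groups satisfying Cornulier and Tessera's
criterion for a quadratic isoperimetric inequality are Lipschitz 1-connected.
We give a short proof that relies only on textbook facts about Lie groups and
nilpotent groups. Families of paths, taken up to controlled homotopy, form a
group. The contracted subgroups lift to this group, and an algebraic argument
shows that their lifts fit together.
\end{abstract}

\section{Introduction.}

\paragraph{Lipschitz 1-connectedness.}
In Euclidean space, coning extends a loop to a disk whose Lipschitz constant is
comparable to that of the loop. This paper concerns Lie groups in which such
extensions exist although coning is not available.

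\begin{definition}
A Riemannian manifold $X$ is \emph{Lipschitz 1-connected} if, for some constant
$C$, each Lipschitz map $\gamma:S^1\to X$ extends to a
$C\Lip(\gamma)$-Lipschitz map $D^2\to X$.
\end{definition}

\paragraph{Solvable groups.}
Throughout, $G=U\rtimes A$ carries a left invariant Riemannian metric, $A$ is a
contractible abelian Lie group, and $U$ is a contractible closed group of real
upper unitriangular matrices, with Lie algebra $\mfu$. If $V$ is a
representation of $A$, then $V_0$ denotes the largest subrepresentation on which
all eigenvalues have modulus $1$. The relevant representations are $U/[U,U]$,
the homology $H_2(\mfu)$ and the Killing module $\Kill(\mfu)$; the last two are
recalled in \S\ref{subsection:weights}.

\paragraph{Groups of Sol type.}
Let $\KK_1,\KK_2\in\{\RR,\CC\}$, and let $T\subset\KK_1^*\times\KK_2^*$ be a
closed subgroup in which some $(t_1,t_2)$ with $|t_1|>1>|t_2|$ generates a
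cocompact subgroup. Following \cite[\S1.3]{ct}, we say that
$(\KK_1\times\KK_2)\rtimes T$ is of \emph{Sol type}, and that $G$ has the
\emph{SOL obstruction} if it has a continuous homomorphism with dense image to
such a group.

\paragraph{Main Theorem.}
Under the hypotheses below, Cornulier and Tessera \cite[Theorem F]{ct} obtained
a quadratic isoperimetric inequality. Cohen \cite[Theorem 1.1]{cohen}
strengthened their conclusion as follows. We reprove his result as Theorem
\ref{theorem:main}.

\begin{theorem}\label{theorem:intro}
Suppose that $(U/[U,U])_0$, $H_2(\mfu)_0$ and $\Kill(\mfu)_0$ vanish, and that
$G$ does not have the SOL obstruction. Then $G$ is Lipschitz 1-connected.
\end{theorem}

\paragraph{Conventions.}
The SOL obstruction and the Killing module are taken from \cite{ct}, since it is
in that form that Cohen's proof uses them. The text of \cite{cohen} has a sign
misprint in the relation defining $\Kill(\mfu)$, and describes the obstruction
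as a surjection onto a three-dimensional group of Sol type. If $A$ acts with
real eigenvalues, our proof only needs to exclude such surjections. In general
the formulation of \cite{ct} is necessary: when $(U/[U,U])_0=0$, the obstruction
in that sense forces an exponential Dehn function \cite[Theorem E]{ct}.

\paragraph{Comparison with Cohen's proof.}
Cohen passes from loops to words and develops a calculus of homotopies between
words. He fills relations in tame groups, then relations in their free product,
and then uses a quantitative factorization of relations in $U$. His proof quotes
length estimates and the presentation of $U$ as a multiamalgam from \cite{ct},
and two filling lemmas from \cite{young}.

We put the estimates into the definition of a group $\Gamma$, so that an
\emph{equation} in $\Gamma$ is a homotopy with the desired Lipschitz bound. One
explicit homotopy (Proposition \ref{proposition:lifts}) lifts each contracted
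subgroup to $\Gamma$. This replaces all the steps involving words. Given the
multiamalgam theorem, the proof would then end at once. That theorem is a
substantial part of the difficulty, however, so we also give a short proof of
it, in \S\ref{subsection:multiamalgam}. No result of \cite{abels,cohen,ct,young}
is assumed in proving Theorem \ref{theorem:intro}.

\subsection{Organization.}
\S\ref{section:preliminaries} collects two estimates and some facts about
nilpotent groups. \S\ref{section:moves} defines $\Gamma$ and reduces the theorem
to filling triangles. \S\ref{section:tame} constructs the lifts and identifies
the group they generate. The triangles are filled in \S\ref{section:main}.

\section{Acknowledgments.}
Several ideas below come from earlier work. The multiamalgam, its nilpotency,
and the method of treating one line of weights at a time (including Lemma
\ref{lemma:line}) are due to Abels \cite{abels}. Cornulier and Tessera \cite{ct}
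introduced the use of an algebra of functions of controlled growth, and found
the role of the Killing module. Theorem \ref{theorem:multiamalgam} is a form of
their multiamalgam theorem, and Lemma \ref{lemma:lie} condenses their Lie
algebra computations. Lemma \ref{lemma:gromov} is Gromov's trick \cite{gromov}
in the Lipschitz form given by Young \cite{young}. The plan of applying it
together with the multiamalgam follows \cite{ct,cohen}. What we add is the
argument in $\Gamma$, and the short route to the multiamalgam theorem through
Hall's nilpotency criterion.

\section{Preliminaries.}\label{section:preliminaries}

\subsection{Two estimates.}
Left invariant metrics on $G$ are mutually bilipschitz, so we may assume that
$U$ and $A$ are orthogonal at $1$. Then $A$ is an isometrically embedded
Euclidean space and the projection $G\to A$ is $1$-Lipschitz. Put $|g|=d(1,g)$.
We identify $U$ with $\mfu$ by the exponential map and write $\|\cdot\|$ for the
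norm on $\mfu$. The coordinates $(u,a)\mapsto ua$ identify $G$ with a vector
space, and \emph{segments} are taken in these coordinates. Paths are defined on
$[0,1]$. Homotopies are defined on $[0,1]^2$ and fix endpoints.

\begin{lemma}\label{lemma:bounded}
For each $M$ there is a constant $C$ such that, if $\lambda\le M$, any two
$\lambda$-Lipschitz paths in $G$ from $1$ to the same point are joined by a
$C\lambda$-Lipschitz homotopy.
\end{lemma}

\begin{proof}
Both paths stay within $\lambda$ of $1$. On bounded sets the coordinates are
bilipschitz, so the straight line homotopy works.
\end{proof}

\begin{lemma}\label{lemma:distortion}
If $n\ge1$ is an integer and $|ua|\le n$, then $|a|\le n$ and
$\|u\|\le e^{O(n)}$.
\end{lemma}

\begin{proof}
The first bound comes from the projection to $A$. Write
$ua=u_1a_1\cdots u_na_n$ with $|u_ia_i|\le1$. Then $u$ is the product of the
conjugates of the $u_i$ by $a_1\cdots a_{i-1}$. As matrices, these conjugates
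are $1+X_i$, where $X_i$ is strictly upper triangular with entries at most
$e^{O(n)}$ in absolute value. In the expansion of $\prod(1+X_i)$, only terms of
bounded degree survive. The bound follows because the matrix logarithm is
polynomial on $U$.
\end{proof}

\subsection{Nilpotent groups.}
We write $X=X^{(1)}\supset X^{(2)}\supset\cdots$ for the lower central series of
a group or Lie algebra $X$, and $\gr X$ for the associated graded Lie ring.

A nilpotent Lie algebra $\mfm$ over $\QQ$, of any dimension, is a group under
the Baker--Campbell--Hausdorff product. Each line $\QQ x$ is a subgroup, Lie
homomorphisms are group homomorphisms, and conjugation by $x$ is $\exp(\ad x)$.
The group and the algebra have the same lower central series and the same graded
Lie ring. See \cite[Chapters 9--10]{khukhro}. Here are two standard
consequences.

\begin{lemma}\label{lemma:lines}
The subgroup of $\mfm$ generated by a set of lines equals the subalgebra they
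generate. If this subgroup is normal, it is an ideal.
\end{lemma}

\begin{proof}
Let $\mfh$ be the subalgebra. The subgroup maps onto the abelianization
$\mfh/\mfh^{(2)}$ of the nilpotent group $\mfh$, so it equals $\mfh$. A subspace
preserved by $\exp(\ad x)$ is also preserved by its logarithm $\ad x$.
\end{proof}

\begin{lemma}\label{lemma:free}
Let $\mff$ be the free $k$-step nilpotent Lie algebra over $\QQ$ on a set $S$,
and let $E$ be a nilpotent group of class at most $k$. Any homomorphisms
$\QQ e\to E$, one for each $e\in S$, extend to a group homomorphism $\mff\to E$.
\end{lemma}

\begin{proof}
Let $F$ be the free product of the groups $\QQ e$, and put $\Phi=F/F^{(k+1)}$.
It is enough to show that $\Phi\to\mff$ is an isomorphism, and this can be
checked on $\gr\Phi\to\gr\mff=\mff$. Both Lie rings are generated by their
degree one part $V=\bigoplus\QQ e$. The tensor powers of $V$ over $\mathbb{Z}$
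and over $\QQ$ agree, so $\mff$ is also the free $k$-step nilpotent Lie ring on
the abelian group $V$. Hence the identity of $V$ extends to an inverse
$\mff\to\gr\Phi$.
\end{proof}

We also use the following classical fact \cite{hall}, \cite[5.2.10]{robinson}.

\begin{theorem}[P.~Hall]\label{theorem:hall}
Let $N$ be a normal subgroup of a group $E$. If $N$ and $E/[N,N]$ are nilpotent,
then $E$ is nilpotent.
\end{theorem}

\section{Lipschitz moves.}\label{section:moves}

\subsection{The group of paths.}
If $\beta$ and $\gamma$ are paths in $G$ starting at $1$, let $\beta\cdot\gamma$
run through $\beta$ on $[0,\frac12]$ and through the translate $\beta(1)\gamma$
on $[\frac12,1]$.

Fix a set $I$ and a function $\ell:I\to[1,\infty)$. A \emph{family} is a
collection of objects indexed by $I$. Operations on families are performed index
by index, and implied constants may depend on the family but not on the index.

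\begin{definition}
Let $\Gamma=\Gamma(I,\ell)$ be the set of families of $O(\ell)$-Lipschitz paths
in $G$ starting at $1$, modulo families of $O(\ell)$-Lipschitz homotopies.
\end{definition}

The product above makes $\Gamma$ a group. Indeed, left translations are
isometries, and the usual homotopies for associativity, identity and inverses
are obtained by composing paths with fixed Lipschitz maps $[0,1]^2\to[0,1]$.
Taking endpoints gives a homomorphism $\pi:\Gamma\to G^I$.

Let $A_\ell$ be the group of families $a$ in $A$ with $|a|=O(\ell)$. If $g$
belongs to $A_\ell$, or is a bounded family in $U$, let $\seg{g}\in\Gamma$ be
the class of the segments from $1$ to $g$. The map $g\mapsto\seg{g}$ is a
homomorphism on $A_\ell$, by straight line homotopies in $A$. It is a
homomorphism on the group of bounded families in $U$, by Lemma
\ref{lemma:bounded}.

\subsection{Normal form triangles.}

\begin{definition}
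A \emph{normal form} assigns to each $g\in G$ an $O(|g|)$-Lipschitz path
$\omega(g)$ from $1$ to $g$. We say that \emph{$\omega$-triangles can be filled}
if $\omega(g)\cdot\omega(h)$ and $\omega(gh)$ are joined by an
$O(|g|+|h|)$-Lipschitz homotopy, uniformly in $g,h\in G$.
\end{definition}

\begin{lemma}\label{lemma:gromov}
If $\omega$-triangles can be filled for some normal form $\omega$, then $G$ is
Lipschitz 1-connected.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to G$ be a $\lambda$-Lipschitz loop, translated so that it is
based at $1$. For a dyadic interval $J=[p,q]\subset[0,1]$, put
$g_J=\gamma(p)^{-1}\gamma(q)$. Then $|g_J|\le\lambda|J|$, and
$g_J=g_{J'}g_{J''}$, where $J',J''$ are the halves of $J$.

The squares $J\times[\,|J|,2|J|\,]$ tile $[0,1]\times(0,2]$. On the square over
$J$, let $F$ be the given homotopy from $\omega(g_{J'})\cdot\omega(g_{J''})$ at
the bottom to $\omega(g_J)$ at the top, rescaled to fit and translated by
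$\gamma(p)$. These maps are $O(\lambda)$-Lipschitz and agree along common edges.
So $F$ is $O(\lambda)$-Lipschitz and extends to $[0,1]\times[0,2]$.

For dyadic $p$ and small $y$ we have $F(p,y)=\gamma(p)$. Hence
$F(\cdot,0)=\gamma$. On the other three sides of the rectangle, $F=1$. Therefore
$re^{2\pi it}\mapsto F(t,\min\{2,4-4r\})$ is an $O(\lambda)$-Lipschitz disk
bounded by $\gamma$.
\end{proof}

\section{Tame subgroups and the multiamalgam.}\label{section:tame}

\paragraph{Assumptions.}
For the remainder of the paper, $G$ satisfies the hypotheses of Theorem
\ref{theorem:intro}.

\subsection{Weights.}\label{subsection:weights}
For $\alpha\in\Hom(A,\RR)$, let $\mfu_\alpha$ be the largest $A$-invariant
subspace of $\mfu$ on which, for each $a\in A$, the eigenvalues of
$x\mapsto axa^{-1}$ have modulus $e^{\alpha(a)}$. We call $\alpha$ a
\emph{weight} if $\mfu_\alpha\ne0$. The generalized eigenspace decomposition
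gives $\mfu=\bigoplus\mfu_\alpha$ and
$[\mfu_\alpha,\mfu_\beta]\subset\mfu_{\alpha+\beta}$. Unipotent parts grow
polynomially, so for each $\epsilon>0$ there is $C_\epsilon$ with
\begin{equation}\label{eq:growth}
\|axa^{-1}\|\le C_\epsilon\,e^{\alpha(a)+\epsilon|a|}\,\|x\|
\qquad(a\in A,\ x\in\mfu_\alpha).
\end{equation}

\begin{definition}
Put $d(x\wedge y\wedge z)=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y$. Then
$H_2(\mfu)$ is the kernel of the bracket map
$\bigwedge^2\mfu/\image(d)\to\mfu$. The module $\Kill(\mfu)$ is the symmetric
square of $\mfu$ modulo the relations $[x,y]\odot z=x\odot[y,z]$.
\end{definition}

These spaces inherit the grading of $\mfu$, and the subscript $0$ in Theorem
\ref{theorem:intro} selects degree zero. The absence of the SOL obstruction is
used only through the next lemma.

\begin{lemma}\label{lemma:line}
Every line $L\subset\Hom(A,\RR)$ through $0$ contains an open ray $L^+$ from $0$
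with the following property. If $\alpha\in L\setminus L^+$, then $\mfu_\alpha$
is the sum of the spaces $[\mfu_\mu,\mfu_\nu]$ with $\mu+\nu=\alpha$ and
$\mu,\nu\notin L$.
\end{lemma}

\begin{proof}
Suppose that $U/[U,U]$ has weights $\alpha,\beta$ on opposite open rays. Take an
irreducible quotient of each of the two weight spaces. These are copies
$\KK_1,\KK_2$ of $\RR$ or $\CC$, on which $A$ acts by characters of modulus
$e^\alpha,e^\beta$. If $T$ is the closure of the image of $A$ in
$\KK_1^*\times\KK_2^*$, then $G\to(\KK_1\times\KK_2)\rtimes T$ exhibits the SOL
obstruction, a contradiction. (For real eigenvalues, this map is a surjection
onto a three-dimensional group.) Since $0$ is not a weight of $U/[U,U]$ either,
all its weights in $L$ lie on one open ray $L^+$.

Let $\mfi$ be the sum of all $\mfu_\mu$ and $[\mfu_\mu,\mfu_\nu]$ with
$\mu,\nu\notin L$. Bracketing with an element of weight outside $L$ sends all of
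$\mfu$ into $\mfi$. Bracketing with an element of weight in $L$ preserves
$\mfi$, by the Jacobi identity. So $\mfi$ is a graded ideal. The abelianization
of $\mfu/\mfi$ has all its weights in $L^+$. Being nilpotent, $\mfu/\mfi$ is
generated by elements with these weights, so all its weights lie in $L^+$. Thus
$\mfu_\alpha\subset\mfi$ for $\alpha\in L\setminus L^+$.
\end{proof}

\subsection{Lifting tame subgroups.}
Fix $(I,\ell)$ as in \S\ref{section:moves}. Let $\cP$ be the $\RR$-algebra of
families of real numbers of absolute value at most $e^{O(\ell)}$, and put
\[
\mfn=\mfu\otimes_\RR\cP,\qquad\mfn_\alpha=\mfu_\alpha\otimes_\RR\cP.
\]
As a group, $\mfn$ consists of the families $x$ in $U$ with
$\|x\|\le e^{O(\ell)}$. By \eqref{eq:growth}, conjugation by $A_\ell$ preserves
each $\mfn_\alpha$. Tensoring with $\cP$ shows that Lemma \ref{lemma:line} also
holds for $\mfn$.

\begin{definition}
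A \emph{cone} is a convex cone $C\subset\Hom(A,\RR)$, not necessarily open, with
$0\notin C$. The subgroups $\mfn_C=\bigoplus_{\alpha\in C}\mfn_\alpha$, and
their elements, are called \emph{tame}. A family $b\in A_\ell$ is \emph{deep}
for $x=\sum x_\alpha\in\mfn$ if there is a constant $\epsilon>0$ such that, at
every index,
\begin{equation}\label{eq:deep}
\|x_\alpha\|\le e^{\alpha(b)-\epsilon|b|}\qquad\text{for all }\alpha.
\end{equation}
\end{definition}

If $b$ is deep for $x$, then $b^{-1}xb$ is bounded, by \eqref{eq:growth}. Tame
elements have deep families. Indeed, the convex hull of the finitely many
weights in a cone $C$ misses $0$, so these weights are all positive on some
$a_C\in A$. For any $x\in\mfn_C$ and $a\in A_\ell$, the family $a\,a_C^{k\ell}$
is then deep for $x$ once the constant $k$ is large enough.

\begin{proposition}\label{proposition:lifts}
For tame $x$, the element
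\[
\hat x=\seg{b}\,\seg{b^{-1}xb}\,\seg{b}^{-1}\in\Gamma
\]
is the same for all $b$ which are deep for $x$. The map $x\mapsto\hat x$ is a
homomorphism on each $\mfn_C$. Moreover $\pi(\hat x)=x$, and
$\seg{a}\hat x\seg{a}^{-1}=\widehat{axa^{-1}}$ for $a\in A_\ell$.
\end{proposition}

\begin{proof}
The displayed element is represented by the three successive paths
\[
t\mapsto b^t,\qquad t\mapsto(tx)\,b,\qquad t\mapsto x\,b^{1-t}.
\]
Given two deep families $b_0,b_1$, substitute $b_s=b_0^{1-s}b_1^s$ for $b$,
where $s\in[0,1]$. The exponent in \eqref{eq:deep} is concave in $b$, so a
single $\epsilon$ works for all $s$. Thus the middle path has speed
$\|b_s^{-1}xb_s\|=O(1)$. Each of the other partial derivatives in $s$ or $t$ has
norm at most $|b_0|+|b_1|$. So this homotopy is $O(\ell)$-Lipschitz, which
proves the first claim.

For $x,y\in\mfn_C$, choose one $b$ that is deep for $x$, $y$ and $xy$. The
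formula then gives $\hat x\hat y=\widehat{xy}$. Clearly $\pi(\hat x)=x$. For the
last claim, choose $b$ deep for $x$ such that $ab$ is deep for $axa^{-1}$.
\end{proof}

\subsection{The multiamalgam.}\label{subsection:multiamalgam}
Let $E\subset\Gamma$ be the subgroup generated by all the lifts $\hat x$.

\begin{theorem}\label{theorem:multiamalgam}
The map $\pi:E\to\mfn$ is an isomorphism.
\end{theorem}

The proof uses only that $x\mapsto\hat x$ is a homomorphic section of $\pi$ on
each tame subgroup. So it shows that $\mfn$ is the \emph{multiamalgam} of its
tame subgroups, that is, their free product amalgamated along all intersections.
Lemma \ref{lemma:nilpotent} will let us pass to Lie algebras, where Lemma
\ref{lemma:lie} settles the question. Fix $m\ge1$ with $\mfn^{(m+1)}=0$.

\begin{lemma}\label{lemma:nilpotent}
The group $E$ is nilpotent.
\end{lemma}

\begin{proof}
Call $\hat x$ a \emph{letter of weight} $\alpha$ if $x\in\mfn_\alpha$ and
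$\alpha\neq0$. By Lemma \ref{lemma:lines}, the lift of a graded subalgebra of
$\mfn_C$ is generated by the letters it contains. In particular, letters
generate $E$.

Let $L$ range over the finitely many lines spanned by nonzero weights. Let $M_L$
and $N_L$ be the subgroups generated by the letters with weights in $L$ and
outside $L$ respectively, and put $K_L=M_L\cap\ker\pi$. Consider a half-plane
$H=L+\RR_{>0}\,\mu$, where $\mu\notin L$. The union of $H$ with either open ray
of $L$ is a cone, and elements with weight in $L$ normalize $\mfn_H$.
Conjugating by one letter at a time, we get
\begin{equation}\label{eq:action}
g\,\hat y\,g^{-1}=\bigl(\pi(g)\,y\,\pi(g)^{-1}\bigr)^{\wedge}
\qquad(g\in M_L,\ y\in\mfn_H).
\end{equation}
As $H$ varies, these $\hat y$ generate $N_L$. So $M_L$ normalizes $N_L$, and
$K_L$ centralizes $N_L$. Since $M_L$ and $N_L$ generate $E$, both $N_L$ and
$K_L$ are normal in $E$.

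\smallskip\noindent\emph{Step 1: $E^{(m+1)}\subset\prod_LK_L$.}
Let $E_i$ be generated by the subgroups $M_L\cap\pi^{-1}(\mfn^{(i)})$, for all
$L$. Take $g$ in one of these subgroups, and a letter $\hat y$. If the weight of
$\hat y$ is in $L$, their commutator lies in $M_L\cap\pi^{-1}(\mfn^{(i+1)})$.
Otherwise, by \eqref{eq:action}, it lies in the lift of some
$\mfn_H\cap\mfn^{(i+1)}$, which is generated by letters belonging to $E_{i+1}$.
In both cases the commutator is in $E_{i+1}$. So the $E_i$ form a central
series, with $E_1=E$ and $E_{m+1}=\prod_LK_L$.

\smallskip\noindent\emph{Step 2: $E/[N_L,N_L]$ is nilpotent.}
Let $\alpha\in L\setminus L^+$ be nonzero. Suppose $v\in\mfn_\mu$ and
$w\in\mfn_\nu$, where $\mu+\nu=\alpha$ and $\mu,\nu\notin L$. Then $\mu,\nu$ are
linearly independent, so they lie in a common cone. By Lemma \ref{lemma:lines},
$[v,w]$ is in the tame subgroup's subgroup generated by $\QQ v$ and $\QQ w$, so
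its lift is in $N_L$. By Lemmas \ref{lemma:line} and \ref{lemma:lines}, every
element of $\mfn_\alpha$ is a product of such brackets in the tame subgroup
$\mfn_{\RR_{>0}\alpha}$. Hence $N_L$ contains all letters with weight outside
$L^+$. So $E/N_L$ is a quotient of $\mfn_{L^+}$, and is nilpotent.

Now consider, for each $i$, the subgroup generated by $[N_L,N_L]$ and the lifts
of all $\mfn_H\cap\mfn^{(i)}$. These subgroups descend from $N_L$ to
$[N_L,N_L]$ in $m$ steps. The group $N_L$ acts trivially on the successive
quotients, and so does $M_L$, by \eqref{eq:action}. This proves Step 2.

\smallskip\noindent\emph{Step 3: conclusion.}
Put $P_L=\prod_{L'\ne L}K_{L'}$. By Step 1, $N_L^{(m+1)}\subset K_LP_L$. Since
$K_L$ centralizes $N_L$, the image of $N_L$ in $E/P_L$ is nilpotent. By Step 2
and Theorem \ref{theorem:hall}, $E/P_L$ is nilpotent. So for large $k$, the
group $E^{(k)}$ lies in every $P_L$. But $P_L$ centralizes $M_L$, because
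$M_L\subset N_{L'}$ for $L'\ne L$. As the $M_L$ generate $E$, the group
$E^{(k)}$ is central.
\end{proof}

\paragraph{Passing to Lie algebras.}
Choose $k\ge m$ with $E^{(k+1)}=1$. Let $\mff$ be the free $k$-step nilpotent
Lie algebra over $\QQ$ on the $\QQ$-vector space
$V=\bigoplus_{\alpha\ne0}\mfn_\alpha$. Write $\tilde x\in\mff$ for the copy of
$x\in V$, and define $p:\mff\to\mfn$ by $p(\tilde x)=x$. This map is onto,
because $\mfn$ is nilpotent and $\mfn_0\subset[\mfn,\mfn]$. Let $\mfr=\ker p$.
For a cone $C$, let $\mff_C$ be the subalgebra generated by the $\tilde x$ with
$x\in\mfn_C$.

\begin{lemma}\label{lemma:lie}
The subalgebras $\mfr\cap\mff_C$ generate $\mfr$ as an ideal.
\end{lemma}

\begin{proof}
Let $\mfj$ be the ideal they generate. As $\mff$ is nilpotent, it suffices to
prove $\mfr=\mfj+[\mff,\mfr]$. That is, we must show that the central extension
\[
\mfe=\mff/(\mfj+[\mff,\mfr])\longrightarrow\mfn
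\]
is injective. For $x,y\in\mfn$, let $c(x,y)\in\mfe$ be the bracket of any two
preimages. Then $c$ is $\QQ$-bilinear and alternating, and
\begin{equation}\label{eq:cocycle}
c([x,y],z)+c([y,z],x)+c([z,x],y)=0.
\end{equation}
We will extend $x\mapsto\tilde x$ from $V$ to an additive section
$\mfn\to\mfe$ such that
\begin{equation}\label{eq:goal}
c(x,y)=\widetilde{[x,y]}\qquad(x\in\mfn_\alpha,\ y\in\mfn_\beta)
\end{equation}
for all $\alpha,\beta$. This section will be a Lie homomorphism whose image
contains the generators of $\mfe$. It will therefore be onto, proving the lemma.
If $\alpha,\beta$ lie in a common cone, \eqref{eq:goal} holds by the definition
of $\mfj$.

\smallskip\noindent\emph{The case $\alpha+\beta=0$.}
Let $c_0$ be the bilinear map which equals $c$ on pairs of opposite weight
spaces (including $\mfn_0\times\mfn_0$) and vanishes on all other pairs. It is
alternating and satisfies \eqref{eq:cocycle}. Fix $\lambda\in\cP$ and put
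\[
B(x,y)=c_0(\lambda x,y)-c_0(x,\lambda y).
\]
This is symmetric. Subtracting \eqref{eq:cocycle} for $(x,y,\lambda z)$ from
\eqref{eq:cocycle} for $(\lambda x,y,z)$ gives $B([x,y],z)=B(x,[y,z])$. Hence,
for $\kappa\in\cP$,
\[
B(\kappa[x,y],z)=B(x,[\kappa y,z])=B(x,[y,\kappa z])=B([x,y],\kappa z).
\]
Of two opposite weight spaces, at least one lies in $[\mfn,\mfn]$, by Lemma
\ref{lemma:line} and the inclusion $\mfn_0\subset[\mfn,\mfn]$. So
$B(\kappa x,y)=B(x,\kappa y)$ for all $x,y$, and $B$ defines an additive map on
$\mfn\otimes_\cP\mfn=(\mfu\otimes_\RR\mfu)\otimes_\RR\cP$. Being symmetric,
invariant and concentrated in degree zero, this map factors through
$\Kill(\mfu)_0\otimes_\RR\cP=0$.

Thus $c_0(\lambda x,y)=c_0(x,\lambda y)$ for every $\lambda\in\cP$. By
\eqref{eq:cocycle}, $c_0$ now defines an additive map
\[
\Bigl(\textstyle\bigwedge^2\mfu/\image(d)\Bigr)_0\otimes_\RR\cP
\longrightarrow\mfe.
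\]
Since $H_2(\mfu)_0=0$ and $\mfu_0\subset[\mfu,\mfu]$, the bracket identifies the
source with $\mfn_0$. Use this map to define the section on $\mfn_0$. Then
\eqref{eq:goal} holds whenever $\alpha+\beta=0$.

\smallskip\noindent\emph{The case $\alpha+\beta\ne0$.}
If $\alpha,\beta$ lie in no common cone, then they lie on a line $L$ and one of
them, say $\alpha$, is outside $L^+$. By Lemma \ref{lemma:line} and additivity,
we may assume $x=[v,w]$, where $v,w$ have weights outside $L$ that sum to
$\alpha$. By \eqref{eq:cocycle},
\[
c(x,y)=c(v,[w,y])+c([v,y],w).
\]
In each term on the right, the two weights are outside $L$ and their sum is a
nonzero element of $L$. So they are linearly independent and lie in a common
cone. Hence \eqref{eq:goal} applies to both terms, and the Jacobi identity gives
\eqref{eq:goal} for $(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:multiamalgam}]
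Choose a $\QQ$-basis of each $\mfn_\alpha$ with $\alpha\ne0$. Lemma
\ref{lemma:free} gives a group homomorphism $\phi:\mff\to E$ with
$\phi(t\tilde e)=\widehat{te}$ for all basis vectors $e$ and all $t\in\QQ$. By
Lemma \ref{lemma:lines}, the lines $\QQ\tilde e$ generate the group $\mff$, and
those with weight in $C$ generate $\mff_C$. It follows that $\pi\phi=p$, and
that $\phi(z)=\widehat{p(z)}$ for $z\in\mff_C$. In particular $\pi$ and $\phi$
are onto, and $\phi$ kills each $\mfr\cap\mff_C$.

The normal subgroup generated by these subalgebras is generated by lines, so it
is an ideal by Lemma \ref{lemma:lines}. By Lemma \ref{lemma:lie} it contains
$\mfr$. Hence $\ker\phi\supset\mfr=\ker(\pi\phi)$, and $\pi$ is injective.
\end{proof}

\section{Proof of the main theorem.}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $G=U\rtimes A$, with $U$ a contractible real unipotent group and $A$ a
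contractible abelian Lie group. If $(U/[U,U])_0$, $H_2(\mfu)_0$ and
$\Kill(\mfu)_0$ vanish and $G$ does not have the SOL obstruction, then $G$ is
Lipschitz 1-connected.
\end{theorem}

\begin{proof}
We define a normal form $\omega$ in \S\ref{subsection:omega} and fill its
triangles in Lemma \ref{lemma:triangles}. Lemma \ref{lemma:gromov} then applies.
\end{proof}

\subsection{Defining $\omega$.}\label{subsection:omega}
Call an element of $\Gamma(I,\ell)$ \emph{special} if it has the form
$e\seg{a}$, with $e\in E$ and $a\in A_\ell$. By Proposition
\ref{proposition:lifts}, the special elements form a subgroup. By Theorem
\ref{theorem:multiamalgam}, $\pi$ maps this subgroup isomorphically onto
$\mfn\rtimes A_\ell$.

Take $I=G$ and $\ell(g)=1+|g|$. By Lemma \ref{lemma:distortion}, the family
$(g)_{g\in G}$ lies in $\mfn\rtimes A_\ell$. Let $(\omega(g))_{g\in G}$ be a
family of paths representing the special element with these endpoints. For
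$|g|\le1$, replace $\omega(g)$ by the segment from $1$ to $g$. This does not
change the class, by Lemma \ref{lemma:bounded}. Now $\Lip(\omega(g))=O(|g|)$ for
all $g$, so $\omega$ is a normal form.

\subsection{Filling $\omega$-triangles.}

\begin{lemma}\label{lemma:triangles}
For this normal form, $\omega$-triangles can be filled.
\end{lemma}

\begin{proof}
Take $I'=G\times G$ and $\ell'(g,h)=1+|g|+|h|$. Let $f:I'\to I$ be any of the
three maps sending $(g,h)$ to $g$, $h$ or $gh$. Since $\ell\circ f\le\ell'$,
reindexing by $f$ is a homomorphism $\Gamma(I,\ell)\to\Gamma(I',\ell')$. It
sends $\seg{a}$ to $\seg{a\circ f}$. It sends $\hat x$ to $\widehat{x\circ f}$,
because reindexing preserves \eqref{eq:deep}. So it sends special elements to
special elements.

The families $\omega(g)\cdot\omega(h)$ and $\omega(gh)$ therefore represent
special elements of $\Gamma(I',\ell')$. They have the same endpoints, so these
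elements are equal. By the definition of $\Gamma$, the two paths are joined by
an $O(1+|g|+|h|)$-Lipschitz homotopy, uniformly in $(g,h)$. This is the required
bound when $|g|+|h|\ge1$, and Lemma \ref{lemma:bounded} gives it when
$|g|+|h|<1$.
\end{proof}

\end{document}
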